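\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Tur\'an numbers of generalized triangles]{Tur\'an numbers of generalized triangles: explicit thresholds and large uniformities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma_r$ be the family of $r$-graphs formed by two edges sharing $r-1$ vertices and a third edge containing their symmetric difference. Its member with $2r-1$ vertices is the generalized triangle $\mc{T}_r$. A conjecture of Frankl and F\"uredi asserts that $\ex(n,\mc{T}_r)=\ex(n,\Sigma_r)$ for large $n$. Norin and Yepremyan proved this for $r=5,6$, with no bound on how large $n$ must be.

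We show that $n\ge 10^6$ suffices for $r=5,6$, and we find all extremal graphs in this range. For every $r$ we show that the conjecture, with an explicit threshold, follows from the existence of one sufficiently dense partial Steiner system. For every $r\ge 40$ we prove unconditionally that it holds up to one vertex: $\ex(n,\Sigma_r)\le\ex(n,\mc{T}_r)<\ex(n+1,\Sigma_r)$ for large $n$.
\end{abstract}
\maketitle

\section{Introduction}

An \emph{$r$-graph} is an $r$-uniform hypergraph, identified with its set of edges. Given an $r$-graph or a family of $r$-graphs $\mathfrak{F}$, the Tur\'an number $\ex(n,\mathfrak{F})$ is the largest number of edges in an $\mathfrak{F}$-free $r$-graph on $n$ vertices. We write $\Sigma_r$ for the family of $r$-graphs $\{D_1,D_2,D_3\}$ with $|D_1\cap D_2|=r-1$ and $D_1\triangle D_2\subseteq D_3$. The \emph{generalized triangle} $\mc{T}_r$ is the member of $\Sigma_r$ whose three edges have no common vertex.

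Answering a question of Katona, Bollob\'as~\cite{Bol} determined $\ex(n,\Sigma_3)$, and Sidorenko~\cite{Sid} determined $\ex(n,\Sigma_4)$. In both cases the balanced complete $r$-partite $r$-graph is extremal. Frankl and F\"uredi~\cite{FF89} found the density
\[\pi_r:=\lim_{n\to\infty}\ex(n,\Sigma_r)\Big/\binom nr\]
for $r=5,6$. It is attained by blowups of the Witt designs $\mc{S}_5$ and $\mc{S}_6$, the unique Steiner systems with parameters $(11,5,4)$ and $(12,6,5)$~\cite{Witt}. They also proposed that $\mc{T}_r$ is the only member of $\Sigma_r$ that matters.

\begin{conjecture}[Frankl, F\"uredi~\cite{FF89}]\label{conj}
If $r\ge4$ and $n$ is large in terms of $r$, then $\ex(n,\mc{T}_r)=\ex(n,\Sigma_r)$.
\end{conjecture}

For $r=3$ this equality was proved in~\cite{FF83}, and Keevash and Mubayi~\cite{KM} obtained it for all $n\ge 33$. Pikhurko~\cite{Pik} settled $r=4$. Norin and Yepremyan~\cite{NY} settled $r=5,6$ and showed that the extremal graphs are blowups of $\mc{S}_r$. Their proof uses compactness and the Hypergraph Removal Lemma, and it gives no value for the threshold. Later work has dealt with minimum degree versions~\cite{LMR,LRW} and with larger forbidden families~\cite{CY,Liu}. To our knowledge no further case of the conjecture has been proved; see~\cite{YG} for a recent account.

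Our first result makes the theorem of Norin and Yepremyan effective and specifies which blowups are extremal.

\begin{theorem}\label{thm:main}
Let $(r,m)$ be $(5,11)$ or $(6,12)$, and let $n=mq+s\ge10^6$ with $0\le s<m$. Let $e_s$ be the largest number of edges of $\mc{S}_r$ inside a set of $s$ vertices. Then
\[\ex(n,\mc{T}_r)=\ex(n,\Sigma_r)=e_s+\sum_{i=0}^{r-1}\frac1{r-i}\binom{m-i}{r-1-i}\binom si q^{r-i}.\]
The extremal graphs are exactly the blowups of $\mc{S}_r$ with parts of sizes $q$ and $q+1$ in which the vertices of $\mc{S}_r$ with larger parts span $e_s$ edges.
\end{theorem}

Some lower bound on $n$ is needed. The $r$-sets through a fixed vertex form a $\mc{T}_r$-free graph, and it has more than $\ex(n,\Sigma_r)$ edges when $(r,n)$ is $(5,90)$ or $(6,170)$.

The first equality in Theorem~\ref{thm:main} comes from a criterion that applies in every uniformity. For integers $k\ge r$ let
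\[g_r(k):=\prod_{i=1}^{r-2}\left(1-\frac ik\right),\qquad\text{and let}\qquad \beta_r:=\max_{k\ge r}\frac{g_r(k)}{k+1}.\]

\begin{theorem}\label{thm:criterion}
Let $r\ge3$ and suppose that $\pi_r>\beta_r$. If $n\ge r^4/(\pi_r-\beta_r)$, then $\ex(n,\mc{T}_r)=\ex(n,\Sigma_r)$, and every extremal $\mc{T}_r$-free $r$-graph on $n$ vertices is $\Sigma_r$-free.
\end{theorem}

The general theorem of~\cite{NY} requires a Steiner system that is known to be the unique optimal configuration. Theorem~\ref{thm:criterion} requires only a lower bound on $\pi_r$, which one construction can supply. Neither the value of $\pi_r$ nor the extremal graphs need to be known.

We do not know such a construction for any $r\ge7$, and we do not prove Conjecture~\ref{conj} in that range. For large $r$ we show that its two sides differ by less than the contribution of a single vertex.

\begin{theorem}\label{thm:large}
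For every $r\ge40$ and all sufficiently large $n$,
\[\ex(n,\Sigma_r)\le\ex(n,\mc{T}_r)\le\left(1+\frac{37}{n}\right)\ex(n,\Sigma_r)<\ex(n+1,\Sigma_r).\]
\end{theorem}

For comparison, the standard deletion of pairs of small degree, recalled in Lemma~\ref{lem:cleaning}, gives an error of $O(n^{r-1})$ edges, which amounts to about $r^5$ vertices. We now outline the proofs.

First, in Section~\ref{sec:sym} we address the main obstacle, which is that cloning a vertex may create a copy of $\mc{T}_r$. For this reason Zykov's symmetrization~\cite{Zyk}, applied to $\Sigma_r$ by Sidorenko~\cite{Sid}, is not directly available, and both~\cite{Pik} and~\cite{NY} go through a stability theorem. We instead change the quantity being maximized. We delete the edges through the offending pairs, mark those pairs, and give each marked pair a reward that decreases linearly with the size of its common link. The resulting problem can be symmetrized with no loss. This is the new ingredient of the paper.

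Second, in Section~\ref{sec:criterion} we show that a symmetrized optimum with a marked pair has more nearly disjoint links than its shadow can hold. This extends the count of disjoint links used by Frankl and F\"uredi~\cite{FF89} and proves Theorem~\ref{thm:criterion}.

Third, in Section~\ref{sec:large} the same count bounds the number of marked pairs without any hypothesis on $\pi_r$, which leads to Theorem~\ref{thm:large}.

Finally, in Section~\ref{sec:finale} we identify the extremal $\Sigma_r$-free graphs for $r=5,6$ and $n\ge10^6$.

\section{Notation and Preliminary Results}\label{sec:notation}

\subsection{Notation}
Let $\mc{G}$ be an $r$-graph on $n$ vertices, where $r\ge3$. For a set $X$ of vertices, $d_{\mc{G}}(X)$ is the number of edges containing $X$. The \emph{link} of a vertex $v$ is $L_{\mc{G}}(v):=\{E\setminus\{v\}: v\in E\in\mc{G}\}$. Its size is the degree $d_{\mc{G}}(v)$, and $\delta(\mc{G})$ is the minimum degree. The \emph{shadow} $\partial\mc{G}$ is the union of all links. We put $c_{\mc{G}}(u,v):=|L_{\mc{G}}(u)\cap L_{\mc{G}}(v)|$, and we drop subscripts when no confusion can arise. Throughout the paper,
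\[D:=\frac{n^{r-1}}{(r-1)!},\qquad M:=\frac{n^{r-2}}{(r-2)!}=\frac{(r-1)D}{n}.\]

A pair of vertices is \emph{covered} if it lies in an edge. Thus $\mc{G}$ is $\Sigma_r$-free if and only if $c(u,v)=0$ for every covered pair $uv$. A \emph{clique} is a set of vertices all of whose pairs are covered, and $\omega(\mc{G})$ is the largest size of a clique. As in~\cite{NY}, an $r$-graph is \emph{thin} if no two edges share $r-1$ vertices, that is, if it is a partial Steiner system. Thin graphs are $\Sigma_r$-free, and links in a $\Sigma_r$-free graph are $\Sigma_{r-1}$-free.

To \emph{clone} a vertex is to add a new vertex with the same link. A \emph{blowup} of $\mc{G}$ is obtained by repeated cloning, and a vertex together with its clones is a \emph{part}. Cloning preserves $\Sigma_r$-freeness, because identifying the clone with the original maps a covered pair with intersecting links to another such pair.

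\subsection{Densities and shadows}
For all $n\ge r$ we have
\begin{equation}\label{eq:density}
\pi_r\binom nr\le\ex(n,\Sigma_r)\le\pi_r\frac{n^r}{r!}.
\end{equation}
The first inequality holds because $\ex(n,\Sigma_r)/\binom nr$ is non-increasing~\cite{KNS}. The second follows by taking large balanced blowups of an extremal graph. In particular, a thin $r$-graph with $k$ vertices and $b$ edges shows that $\pi_r\ge r!\,b/k^r$. Cloning a vertex of maximum degree in an extremal graph gives
\begin{equation}\label{eq:step}
\ex(n+1,\Sigma_r)\ge\left(1+\frac rn\right)\ex(n,\Sigma_r).
\end{equation}

By a theorem of Zykov~\cite{Zyk}, a $K_{k+1}$-free graph on $n$ vertices contains at most $\binom kj(n/k)^j$ copies of $K_j$. Every member of $\partial\mc{G}$ is a clique, so a nonempty $r$-graph $\mc{G}$ with $\omega(\mc{G})=k$ satisfies $k\ge r$ and
\begin{equation}\label{eq:zykov}
|\partial\mc{G}|\le g_r(k)D.
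\end{equation}

We write $f_r(k):=g_r(k)/k$. The logarithms of $f_r(k)$ and of $g_r(k)/(k+1)$ are concave functions of $1/k$, so both expressions are unimodal in $k$.

\section{Symmetrization of marked hypergraphs}\label{sec:sym}

A \emph{marked $r$-graph} is a pair $(\mc{G},\Lambda)$, where $\mc{G}$ is a $\Sigma_r$-free $r$-graph and $\Lambda$ is a set of pairs of vertices, none of them covered in $\mc{G}$. The pairs in $\Lambda$ are called \emph{marked}. For $K\ge0$ and a marked $r$-graph on $n$ vertices, define
\[\Phi_K(\mc{G},\Lambda):=|\mc{G}|+\frac{r-1}{n}\sum_{uv\in\Lambda}\bigl(KM-c_{\mc{G}}(u,v)\bigr).\]
We call $(\mc{G},\Lambda)$ \emph{$K$-optimal} if it maximizes $\Phi_K$ among marked $r$-graphs on $n$ vertices. Taking $\Lambda=\emptyset$ shows that the maximum is at least $\ex(n,\Sigma_r)$.

A pair $uv$ is \emph{critical} in an $r$-graph $\mc{H}$ if it is covered and $c_{\mc{H}}(u,v)>0$. The next lemma turns $\mc{T}_r$-free graphs into marked graphs.

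\begin{lem}\label{lem:cleaning}
Let $\mc{H}$ be a $\mc{T}_r$-free $r$-graph on $n$ vertices, let $\Lambda$ be its set of critical pairs, and let $\mc{G}$ consist of the edges of $\mc{H}$ containing no critical pair. Then $(\mc{G},\Lambda)$ is a marked $r$-graph, $|\mc{G}|\ge|\mc{H}|-(r-1)(r-2)M|\Lambda|/n$, and
\[\Phi_K(\mc{G},\Lambda)\ge|\mc{H}|+\bigl(K-2(r-2)\bigr)\frac{(r-1)M}{n}|\Lambda|.\]
The last inequality is strict if $\Lambda\ne\emptyset$.
\end{lem}

\begin{proof}
A pair covered in $\mc{G}$ is not critical, so its links are disjoint. Hence $(\mc{G},\Lambda)$ is a marked $r$-graph. For $uv\in\Lambda$ consider the nonempty families
\begin{equation}\label{eq:AB}
\mc{A}:=\{E\setminus\{u,v\}:\{u,v\}\subseteq E\in\mc{H}\},\qquad \mc{B}:=L_{\mc{H}}(u)\cap L_{\mc{H}}(v).
\end{equation}
Every $J\in\mc{A}$ meets every $I\in\mc{B}$, since otherwise $I\cup\{u\}$, $I\cup\{v\}$ and $J\cup\{u,v\}$ form a copy of $\mc{T}_r$. Therefore
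\begin{align*}
|\mc{A}|&\le(r-1)\binom{n-3}{r-3}\le\frac{(r-1)(r-2)M}{n},\\
c_{\mc{G}}(u,v)\le|\mc{B}|&\le(r-2)\binom{n-3}{r-2}<(r-2)M.
\end{align*}
Summing over $\Lambda$ gives the lemma.
\end{proof}

Two vertices of a marked graph are \emph{adjacent} if they form a covered or marked pair. They are \emph{twins} if they have the same link in $\mc{G}$ and the same neighbors in $\Lambda$. Being twins is an equivalence relation, and we refer to its equivalence classes simply as \emph{classes}. Twins are not adjacent, and exchanging two twins is an automorphism. We say that $(\mc{G},\Lambda)$ is \emph{symmetric} if any two vertices in different classes are adjacent.

\begin{lem}\label{lem:sym}
Let $K\ge0$ and $n\ge\max\{r,(r-1)K\}$.
\begin{enumerate}
\item[(i)] Some $K$-optimal marked $r$-graph on $n$ vertices is symmetric.
\item[(ii)] If $(\mc{G},\Lambda)$ is $K$-optimal, then $c_{\mc{G}}(u,v)\le KM$ for all adjacent $u,v$.
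\item[(iii)] If $(\mc{G},\Lambda)$ is $K$-optimal, then
\[\delta(\mc{G})\ge\pi_rD-\left(1+\frac r2+\frac{(r^2-1)K}{2}\right)M.\]
\end{enumerate}
\end{lem}

\begin{proof}
Let $A:=(r-1)KM/n$, so that $A\le M$. We view $\Phi_K(\mc{G},\Lambda)$ as the total weight of \emph{terms} of three kinds:
\begin{itemize}
\item each $E\in\mc{G}$ is a term with weight $1$ and support $E$;
\item each $uv\in\Lambda$ is a term with weight $A$ and support $\{u,v\}$;
\item each $(uv,I)$ with $uv\in\Lambda$ and $I\in L(u)\cap L(v)$ is a term with weight $-(r-1)/n$ and support $I\cup\{u,v\}$.
\end{itemize}
The presence of a term depends only on the marked graph induced on its support. Moreover, any two vertices in the support of a term are adjacent. Let $\varphi(u)$ be the total weight of the terms whose support contains $u$, and let $\varphi(u,v)$ be the total weight of those whose support contains both $u$ and $v$.

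When we clone a vertex of a marked graph, we copy its neighborhood in $\Lambda$ as well as its link. The result is again a marked graph. The clone is not adjacent to the original vertex, so the new terms are exactly the copies of the terms through the original.

For (i), take a $K$-optimal marked graph with the fewest classes. Suppose that $u\in U$ and $u'\in U'$ are not adjacent, where $U\ne U'$ are classes and $\varphi(u)\ge\varphi(u')$. No support has two vertices in $U\cup U'$. Deleting $U'$ and adding $|U'|$ clones of $u$ therefore changes $\Phi_K$ by $|U'|(\varphi(u)-\varphi(u'))\ge0$. It also reduces the number of classes, a contradiction.

For (ii), covered pairs have disjoint links, and unmarking a pair with $c(u,v)>KM$ would increase $\Phi_K$.

For (iii), note that $\varphi(u,v)\le M$ for all distinct $u,v$, because no pair is both covered and marked. Deleting $v$ and then cloning $u$ changes $\Phi_K$ by $\varphi(u)-\varphi(u,v)-\varphi(v)$. By optimality,
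\begin{equation}\label{eq:regular}
\varphi(v)\ge\max_u\varphi(u)-M\qquad\text{for every }v.
\end{equation}
Write $\Phi:=\Phi_K(\mc{G},\Lambda)=|\mc{G}|+A|\Lambda|-N$, where $-N$ is the total weight of the terms of the third kind. By (ii) we have $N\le A|\Lambda|$, so
\begin{align*}
\sum_u\varphi(u)&=r|\mc{G}|+2A|\Lambda|-(r+1)N\\
&=r\Phi-(r-2)A|\Lambda|-N\ \ge\ r\Phi-\frac{(r-1)An^2}{2}.
\end{align*}
Since $d_{\mc{G}}(v)\ge\varphi(v)-An$, inequality \eqref{eq:regular} gives
\[d_{\mc{G}}(v)\ge\frac{r\Phi}{n}-M-\frac{(r+1)An}{2}=\frac{r\Phi}{n}-M-\frac{(r^2-1)KM}{2}.\]
Finally, $\Phi\ge\ex(n,\Sigma_r)$ and \eqref{eq:density} imply
\[\frac{r\Phi}{n}\ge\pi_r\binom{n-1}{r-1}\ge\pi_rD-\binom r2\frac Dn=\pi_rD-\frac{rM}{2}.\qedhere\]
\end{proof}

If $\mc{G}$ is an extremal $\Sigma_r$-free graph, then $(\mc{G},\emptyset)$ is $0$-optimal. Hence
\begin{equation}\label{eq:mindeg}
\delta(\mc{G})\ge\pi_rD-(1+r/2)M.
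\end{equation}

\section{Exact results from dense packings}\label{sec:criterion}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Let $K:=2(r-2)$. As $n\ge r^4\ge(r-1)K$, Lemma~\ref{lem:sym} provides a symmetric $K$-optimal $(\mc{G},\Lambda)$. We have
\[1+\frac r2+\frac{(r^2-1)K}{2}+K=r^3-2r^2+\frac{3r}{2}-1<r^3\]
and $r^3M<r^4D/n\le(\pi_r-\beta_r)D$. Thus Lemma~\ref{lem:sym}(iii) gives
\begin{equation}\label{eq:big}
\delta(\mc{G})-KM>\beta_rD.
\end{equation}
In particular, $\mc{G}$ is nonempty.

We show that $\Lambda=\emptyset$. Suppose that $uv\in\Lambda$, and let $Q$ be a clique of size $k:=\omega(\mc{G})$. All pairs between the classes of $u$ and $v$ are marked, and hence uncovered. So $Q$ misses one of these two classes, say that of $v$. As $(\mc{G},\Lambda)$ is symmetric, $v$ is adjacent to every vertex of $Q$. The links of the vertices of $Q$ are pairwise disjoint, and by Lemma~\ref{lem:sym}(ii) each shares at most $KM$ sets with $L(v)$. Using \eqref{eq:zykov}, we obtain
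\[(k+1)\delta(\mc{G})-kKM\le|\partial\mc{G}|\le g_r(k)D\le(k+1)\beta_rD,\]
contrary to \eqref{eq:big}.

The maximum of $\Phi_K$ is therefore $|\mc{G}|\le\ex(n,\Sigma_r)$. By Lemma~\ref{lem:cleaning}, every $\mc{T}_r$-free $\mc{H}$ on $n$ vertices has $|\mc{H}|\le\ex(n,\Sigma_r)$. The inequality is strict if $\mc{H}$ has a critical pair, that is, if $\mc{H}$ is not $\Sigma_r$-free. Since $\Sigma_r$-free graphs are $\mc{T}_r$-free, the theorem follows.
\end{proof}

\begin{corollary}\label{cor:456}
The conclusions of Theorem~\ref{thm:criterion} hold for $r=4$ and $n\ge19000$, and for $r=5,6$ and $n\ge10^6$.
\end{corollary}

\begin{proof}
By unimodality, $\beta_4,\beta_5,\beta_6$ are attained at $k=5,9,14$ respectively. This gives $\beta_4=0.08$, $\beta_5<0.04610$ and $\beta_6<0.02978$. A single edge, $\mc{S}_5$ and $\mc{S}_6$ show that
\[\pi_4\ge\frac{4!}{4^4}=0.09375,\quad \pi_5\ge\frac{5!\cdot66}{11^5}>0.04917,\quad \pi_6\ge\frac{6!\cdot132}{12^6}>0.03182.\]
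So $r^4/(\pi_r-\beta_r)$ is less than $19000$, $204000$ and $636000$ respectively.
\end{proof}

Similarly, $\beta_7<0.020765$ and $\beta_8<0.015288$, attained at $k=20$ and $k=26$. Conjecture~\ref{conj} for $r=7$ would thus follow from a thin $7$-graph with $23$ vertices and $14030$ edges. For $r=8$ it would follow from a thin $8$-graph with $24$ vertices and $41750$ edges. Steiner systems on these numbers of vertices would have $14421$ and $43263$ edges.

\section{Large uniformities}\label{sec:large}

In this section $r\ge40$ is fixed and asymptotic notation refers to $n\to\infty$. Put
\[\alpha:=\frac{4}{(r-1)(r-5)},\qquad \rho:=\frac{(r-1)(r-5)}{r-9}\cdot\frac{\alpha^2}{4}.\]
We begin with estimates on $\pi_r$. Bounds of this kind go back to~\cite{FF89}, and the construction in the proof is due to Graham and Sloane~\cite{GS}.

\begin{lem}\label{lem:pi}
The following inequalities hold.
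\begin{enumerate}
\item[(i)] $\pi_r\ge f_r(k)\left(1-\frac{r-1}{k}\right)$ for every integer $k\ge r$.
\item[(ii)] $\pi_r\ge e^{-r/(r-2)}\big/\binom r2$.
\item[(iii)] $\pi_r>(1-\alpha)^{r-1}\pi_{r-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
The $r$-subsets of $\mathbb{Z}_k$ with a prescribed sum form a thin graph, and for some sum there are at least $\binom kr/k$ of them. This proves (i). For (ii), take $k=\binom r2$ in (i). For $i\le r-1$ we have $i/k\le2/r$, and hence $\log(1-i/k)\ge-\frac{r}{r-2}\cdot\frac ik$. Now sum over $i$.

For (iii), let $j\in\{r-1,r,r+1\}$ and put $\mu_j:=\max_{k\ge j}f_j(k)$. By (i), $\pi_r\ge\mu_{r+1}$. In an extremal $\Sigma_j$-free graph the vertices of a largest clique have disjoint links, so \eqref{eq:zykov} and \eqref{eq:mindeg} give $\pi_j\le\mu_j$. For real $k$ with $j\le k\le\binom{j-1}2$,
\[\frac{d}{dk}\log f_j(k)=-\frac1k+\sum_{i=1}^{j-2}\frac{i}{k(k-i)}>-\frac1k+\frac1{k^2}\binom{j-1}{2}\ge0.\]
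So $\mu_j$ is attained at some $k\ge\binom{j-1}2$, and evaluating $f_{j+1}$ there gives $\mu_{j+1}\ge\left(1-\frac2{j-2}\right)\mu_j$. Consequently
\[\frac{\pi_{r-1}}{\pi_r}\le\frac{\mu_{r-1}}{\mu_{r+1}}\le\left(1+\frac2{r-5}\right)\left(1+\frac2{r-4}\right)<e^{\alpha(r-1)}\le(1-\alpha)^{1-r}.\qedhere\]
\end{proof}

Let $\gamma:=\pi_r-(1-\alpha)^{r-1}\pi_{r-1}>0$. For a vertex $v$ of a $\Sigma_r$-free graph $\mc{G}$, let $X_v$ consist of $v$ and all $u$ such that $uv$ is uncovered. The link of $v$ is $\Sigma_{r-1}$-free and avoids $X_v$. So \eqref{eq:density} shows that
\begin{equation}\label{eq:nonneighbors}
|X_v|\ge\alpha n\quad\text{implies}\quad d_{\mc{G}}(v)\le(\pi_r-\gamma)D.
\end{equation}

\begin{lem}\label{lem:fewmarked}
For fixed $K\ge0$, every symmetric $K$-optimal marked $r$-graph $(\mc{G},\Lambda)$ on $n$ vertices has $|\Lambda|\le(\rho+o(1))n^2$.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:sym}(iii) we have $\delta(\mc{G})\ge(\pi_r-o(1))D$. By \eqref{eq:nonneighbors}, for large $n$ every vertex $v$ has $|X_v|<\alpha n$. Let $Q$ be a clique of size $k:=\omega(\mc{G})$. The sets $X_v$ with $v\in Q$ cover all the vertices, so $k\ge1/\alpha$.

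Let $p$ be the number of classes. For $p'\le p$, consider the links of $p'$ vertices from different classes. Lemma~\ref{lem:sym}(ii) and \eqref{eq:zykov} give
\[p'\delta(\mc{G})-\binom{p'}2KM\le g_r(k)D\le D.\]
For large $n$ this fails when $p'=\lfloor1/\pi_r\rfloor+1$, so $p\le1/\pi_r$. Taking $p'=p$ now gives $p\pi_r\le g_r(k)+o(1)$. By Lemma~\ref{lem:pi}(i), $p\le k/\left(1-\frac{r-1}{k}\right)+o(1)$, and hence
\[p-k\le\frac{r-1}{1-(r-1)\alpha}+o(1)=\frac{(r-1)(r-5)}{r-9}+o(1).\]

Pairs between two classes that meet $Q$ are covered. So every marked pair has an end in one of the $p-k$ classes that miss $Q$. Let $U$ be such a class, let $v\in U$, and let $Y$ be the neighborhood of $v$ in $\Lambda$. Then $U$ and $Y$ are disjoint subsets of $X_v$, so $U$ meets $|U||Y|\le\alpha^2n^2/4$ marked pairs. Summing over these classes proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
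The first inequality is trivial and the last follows from \eqref{eq:step}. For the middle one, let $\mc{H}$ be an extremal $\mc{T}_r$-free graph on $n$ vertices, and let $(\mc{G},\Lambda)$ be obtained from it as in Lemma~\ref{lem:cleaning}.

\begin{claim}\label{cl:critical}
$|\Lambda|\le(\rho+o(1))n^2$.
\end{claim}

\begin{proof}
Fix $K>2(r-2)$. By Lemma~\ref{lem:sym}(i) and Lemma~\ref{lem:fewmarked}, the maximum of $\Phi_K$ is at most
\[\ex(n,\Sigma_r)+K\frac{(r-1)M}{n}(\rho+o(1))n^2.\]
Since $|\mc{H}|\ge\ex(n,\Sigma_r)$, Lemma~\ref{lem:cleaning} gives $(K-2(r-2))|\Lambda|\le K(\rho+o(1))n^2$. The claim follows because $K$ can be arbitrarily large.
\end{proof}

\begin{claim}\label{cl:triple}
For large $n$, every set $X$ of three vertices has $d_{\mc{H}}(X)\le\alpha n^{r-3}/(r-3)!$.
\end{claim}

\begin{proof}
Suppose that some $(r-1)$-set $I$ has $d_{\mc{H}}(I)\ge\alpha n$, and let $W:=\{v: I\in L_{\mc{H}}(v)\}$. Any pair in $W$ that is covered in $\mc{H}$ is critical, so no pair in $W$ is covered in $\mc{G}$. By \eqref{eq:nonneighbors}, every $v\in W$ has $d_{\mc{G}}(v)\le(\pi_r-\gamma)D$.

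Fix $0<\eps<\min\{\alpha,\gamma/r\}$ and delete $\lfloor\eps n\rfloor$ vertices of $W$ from $\mc{G}$. Lemma~\ref{lem:cleaning} gives $|\mc{G}|\ge(\pi_r-o(1))n^r/r!$. Applying \eqref{eq:density} to the remaining graph, we get
\[\pi_r-r\eps(\pi_r-\gamma)-o(1)\le\pi_r(1-\eps)^r\le\pi_r-r\eps\pi_r+r^2\eps^2,\]
which is false for large $n$.

Thus $d_{\mc{H}}(I)<\alpha n$ for every $(r-1)$-set $I$. Summing over $I\supseteq X$ yields $(r-3)d_{\mc{H}}(X)\le\binom{n-3}{r-4}\alpha n$.
\end{proof}

\begin{claim}\label{cl:cost}
For large $n$ and every $uv\in\Lambda$, the families in \eqref{eq:AB} satisfy
\[\min\{|\mc{A}|,|\mc{B}|\}\le\frac{\alpha n^{r-3}}{(r-3)!}+r^2n^{r-4}.\]
\end{claim}

\begin{proof}
Let $Z$ be the intersection of all members of $\mc{B}$. If $Z$ contains two vertices $z,z'$, then $|\mc{B}|\le d_{\mc{H}}(\{u,z,z'\})$ and Claim~\ref{cl:triple} applies. Suppose that $|Z|\le1$, and fix $I\in\mc{B}$. By Claim~\ref{cl:triple}, at most $\alpha n^{r-3}/(r-3)!$ members of $\mc{A}$ meet $Z$. Every other member contains some $w\in I\setminus Z$. For each such $w$ choose $I_w\in\mc{B}$ with $w\notin I_w$. The members of $\mc{A}$ through $w$ also meet $I_w$, so there are at most $(r-1)n^{r-4}$ of them.
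\end{proof}

For each $uv\in\Lambda$, delete from $\mc{H}$ either all edges containing $uv$ or all edges $I\cup\{u\}$ with $I\in\mc{B}$, whichever are fewer. No critical pair survives, so the resulting graph is $\Sigma_r$-free. By Claims~\ref{cl:critical} and~\ref{cl:cost},
\[\ex(n,\mc{T}_r)-\ex(n,\Sigma_r)\le(\rho\alpha+o(1))\frac{n^{r-1}}{(r-3)!}=\frac{C_r+o(1)}{n}\ex(n,\Sigma_r),\]
where $C_r:=\rho\alpha\,r(r-1)(r-2)/\pi_r$. Lemma~\ref{lem:pi}(ii) gives
\[C_r\le8\left(\frac{r}{r-5}\right)^2\frac{r-2}{r-9}\,e^{r/(r-2)}.\]
The right side decreases with $r$ and is less than $36.8$ at $r=40$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:finale}

Let $(r,m)$ be $(5,11)$ or $(6,12)$, and let $n\ge10^6$. By Corollary~\ref{cor:456}, the extremal $\mc{T}_r$-free and $\Sigma_r$-free graphs on $n$ vertices coincide, so we call them simply \emph{extremal}. The design $\mc{S}_r$ shows that $\pi_r\ge f_r(m)$, where $f_5(11)>0.049176$ and $f_6(12)>0.031828$. By \eqref{eq:mindeg}, every extremal $\mc{G}$ satisfies
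\begin{equation}\label{eq:theta}
\frac{\delta(\mc{G})}{D}\ge f_r(m)-2\cdot10^{-5}>\theta_r,
\end{equation}
where $\theta_5:=0.0491$ and $\theta_6:=0.0318$. The following lemma is a quantitative counterpart of the density theorem of~\cite{FF89}.

\begin{lem}\label{lem:gap}
If an $n$-vertex blowup $\mc{G}$ of a thin $r$-graph $\mc{F}$ has $\delta(\mc{G})>\theta_rD$, then $\mc{F}$ is isomorphic to $\mc{S}_r$.
\end{lem}

\begin{proof}
Let $\mc{F}$ have vertex set $[p]$, and let the parts of $\mc{G}$ have sizes $y_in/p$. Then $p\ge r$, $\sum_iy_i=p$, and $t:=\min_iy_i\le1$. Let $Y$ be the average of $\prod_{i\in I}y_i$ over all $(r-1)$-subsets $I$ of $[p]$. For any $i$, Maclaurin's inequality applied to the other $p-1$ coordinates gives $Y\le h(w_i)$, where
\[w_i:=\frac{1-y_i}{p-1},\qquad h(w):=(1+w)^{r-2}\bigl(1-(r-2)w\bigr).\]
Since $h'(w)=-(r-1)(r-2)w(1+w)^{r-3}$, the function $h$ increases on $[-1,0]$ to $h(0)=1$, and it is decreasing and concave on $[0,\infty)$.

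Suppose that at least a fraction $\kappa\ge0$ of the $(r-1)$-subsets of $[p]$ lie outside $\partial\mc{F}$. As $\mc{F}$ is thin, vertices in different parts of $\mc{G}$ have disjoint links. Therefore
\[p\,\delta(\mc{G})\le|\partial\mc{G}|\le\left(\frac np\right)^{r-1}\binom p{r-1}\left(Y-\kappa t^{r-1}\right),\]
and so, for every $i\in[p]$,
\begin{equation}\label{eq:gap}
\delta(\mc{G})/D\le f_r(p)\left(h(w_i)-\kappa t^{r-1}\right).
\end{equation}
In particular $f_r(p)>\theta_r$. We have $f_5(6),f_5(12)<0.048$ and $f_6(11),f_6(15)<0.0317$. By unimodality, $7\le p\le11$ if $r=5$, and $12\le p\le14$ if $r=6$.

Suppose that $\mc{F}$ is not isomorphic to $\mc{S}_r$. We find a valid $\kappa$ in each case.
\begin{itemize}
\item Let $r=5$ and $p\in\{7,8\}$. A $6$-set contains at most one edge, so $|\mc{F}|\le\lfloor\binom p6/(p-5)\rfloor$, which is $3$ or $9$. We may take $\kappa=2/7$.
\item Let $(r,p)=(5,9)$. The complements of the edges form a thin $4$-graph on $9$ vertices, in which each pair lies in at most three edges. So $|\mc{F}|\le18$, and we may take $\kappa=2/7$.
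\item Let $(r,p)$ be $(5,10)$ or $(6,13)$. The edges through an $(r-2)$-set define a matching on the other $7$ or $9$ vertices, and this matching misses a vertex. By averaging, we may take $\kappa=1/7$ or $\kappa=1/9$.
\item Let $(r,p)=(6,14)$. A triple lies in $55$ sets of size $5$, and the number of these in $\partial\mc{F}$ is a multiple of three. We may take $\kappa=1/55$.
\item Let $p=m$. By the uniqueness of $\mc{S}_r$, the graph $\mc{F}$ is not a Steiner system. So $|\mc{F}|\le|\mc{S}_r|-1$, and we may take $\kappa=1/|\mc{S}_r|$.
\end{itemize}
The function $\psi(x):=h\left(\frac{1-x}{p-1}\right)-\kappa x^{r-1}$ is concave on $[0,1]$. For every $\tau\in[0,1]$, inequality \eqref{eq:gap} therefore gives
\[\delta(\mc{G})/D\le f_r(p)\psi(t)\le f_r(p)\bigl(\psi(\tau)+|\psi'(\tau)|\bigr).\]
The last three columns of the following table are upper bounds.
\[
\begin{array}{cc|cc|ccc}
r&p&\kappa&\tau&\psi(\tau)+|\psi'(\tau)|&f_r(p)&\text{product}\\ \hline
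5&7&2/7&0.54&0.9390&0.04998&0.04694\\
5&8&2/7&0.5&0.9509&0.05127&0.04876\\
5&9&2/7&0.464&0.9577&0.05122&0.04906\\
5&10&1/7&0.517&0.9718&0.05040&0.04898\\
5&11&1/66&0.78&0.9926&0.04918&0.04882\\ \hline
6&12&1/132&0.87&0.9954&0.03183&0.03169\\
6&13&1/9&0.58&0.9814&0.03200&0.03141\\
6&14&1/55&0.75&0.9945&0.03191&0.03174
\end{array}
\]
Every product is less than $\theta_r$, a contradiction.
\end{proof}

\begin{lem}\label{lem:blowup}
Every extremal graph is a blowup of $\mc{S}_r$.
\end{lem}

\begin{proof}
We use twins and classes as in Section~\ref{sec:sym}, with no marked pairs. Let $\mc{G}$ be a counterexample with the fewest classes. Two standard consequences of Zykov's argument will be needed. First, the vertices of an uncovered pair have equal degrees, since otherwise we could replace one by a clone of the other and gain edges. Second, if $vx$ and $vx'$ are uncovered, then so is $xx'$. Indeed, the three degrees are equal, so replacing $x$ and $x'$ by clones of $v$ gains $d(\{x,x'\})$ edges.

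If all pairs between different classes are covered, then $\mc{G}$ is a blowup of a thin graph. This graph is $\mc{S}_r$ by \eqref{eq:theta} and Lemma~\ref{lem:gap}, a contradiction. So there is an uncovered pair $uu'$ with $u$ and $u'$ in different classes $U$ and $U'$. Replacing $U'$ by clones of $u$ produces an extremal graph with fewer classes, which must be a blowup of $\mc{S}_r$. Hence $\mc{G}-U'$ is also a blowup of $\mc{S}_r$, with nonempty parts $P_1,\dots,P_m$, where $u\in P_1$.

Let $I\in L_{\mc{G}}(u')$. Then $I$ avoids $U'$. It has at most one vertex in each part, because two vertices of a part have intersecting links. As $\mc{S}_r$ is a Steiner system, there is an index $i$ such that $I\in L_{\mc{G}}(x)$ for all $x\in P_i$. For such $x$ the pair $u'x$ is uncovered. If $i\ne1$, then $ux$ is covered while $u'u$ and $u'x$ are not, which is impossible. Thus $I\in L_{\mc{G}}(u)$.

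We have shown that $L_{\mc{G}}(u')\subseteq L_{\mc{G}}(u)$. The two links have the same size, so $u$ and $u'$ are twins, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\mc{G}$ be extremal. By Lemma~\ref{lem:blowup} it is a blowup of $\mc{S}_r$, with parts of sizes $n_1\ge\dots\ge n_m$. For $0\le i\le r-1$, every set of $i$ vertices of $\mc{S}_r$ lies in exactly $b_i:=\frac1{r-i}\binom{m-i}{r-1-i}$ edges. The pair $(b_1,b_2)$ is $(30,12)$ or $(66,30)$, so $b_1-b_2\le\frac32b_2$.

We show that $\Delta:=n_1-n_m\le1$. By \eqref{eq:theta} and \eqref{eq:gap} with $p=m$ and $\kappa=0$, we have $h(w_i)>0.999$ for every $i$. As $h(\pm0.015)<0.999$, it follows that $|w_i|<0.015$, and so $|mn_i/n-1|<1/6$. Hence $n_m>\frac52\Delta$.

Write $|\mc{G}|=R_0+n_1R_1+n_mR_m+n_1n_mR_{1m}$ by grouping the edges of $\mc{S}_r$ according to their intersection with $\{1,m\}$. Here $R_0,R_1,R_m,R_{1m}$ are polynomials in $n_2,\dots,n_{m-1}$, and $R_{1m}\ge b_2n_m^{r-2}$. Substitute $n_j=n_m+z_j$, where $0\le z_j\le\Delta$. Let $T\subseteq\{2,\dots,m-1\}$ have at most $r-2$ elements. The coefficient of $\prod_{j\in T}z_j$ is
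\[\bigl(b_{|T|+1}-d_{\mc{S}_r}(T\cup\{1,m\})\bigr)\,n_m^{r-1-|T|}\]
in both $R_1$ and $R_m$. Thus only monomials of degree $r-1$ in the $z_j$ survive in the difference, and $R_1-R_m\le(b_1-b_2)\Delta^{r-1}$. If $\Delta\ge2$, then moving a vertex from the first part to the last changes the number of edges by
\[(\Delta-1)R_{1m}+R_m-R_1\ge b_2\Delta^{r-1}\left(\frac12\left(\frac52\right)^{r-2}-\frac32\right)>0.\]
This contradicts extremality, so $\Delta\le1$.

The parts therefore have sizes $q$ and $q+1$, and the larger ones correspond to a set $W$ of $s$ vertices of $\mc{S}_r$. Expanding the product over each edge gives
\[|\mc{G}|=\sum_{i=0}^{r-1}b_i\binom si q^{r-i}+|\{E\in\mc{S}_r:E\subseteq W\}|.\]
Every choice of $W$ yields a $\Sigma_r$-free graph. So such a blowup is extremal exactly when $W$ spans $e_s$ edges.
\end{proof}

\end{document}
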